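\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Correspondence theorems over valued fields]{Correspondence theorems for tropical curves over arbitrary valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the realizable tropical curves of genus one over any complete algebraically closed valued field. There is no restriction on the characteristic, the residue characteristic or the tropical curve, and the elliptic curve may be prescribed. The criterion extends to curves of any genus whose loops are disjoint and far enough apart. We also show why a restriction is needed in higher genus: for each fixed $g\geq2$, realizability of immersive 3-valent curves of genus $g$ with disjoint loops encodes the solvability of arbitrary polynomial systems.
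\end{abstract}
\maketitle

\section{Introduction}
In this paper, we ask when a tropical curve $h\colon\Gamma\to N_\R$ is the tropicalization of an algebraic curve in a torus. In genus zero this is always so \cite{NS,S}. In genus one an obstruction appears when the loop lies in a hyperplane. Speyer \cite{S} found the well-spacedness condition, which is sufficient for a lift to exist, and necessary conditions were given in \cite{S,Ka,BPR1}. Nishinou \cite{N} obtained a necessary and sufficient condition over $\mathbb C$ which allows higher valent vertices. It consists of an extended well-spacedness condition and the existence of a lattice point in a parallelotope. His Assumption A requires that the loop is not contracted and that $h$ deforms to an immersion. Ranganathan, Santos-Parker and Wise \cite{RSW} removed these restrictions, provided that a logarithmic map of the given type exists, and Cela and Koyama \cite{CK} gave a criterion for the existence of such a map.

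These results settle genus one in residue characteristic zero. In residue characteristic $p>0$, well-spacedness is neither necessary nor sufficient (Example \ref{ex}). In higher genus there are necessary conditions \cite{Ka}, and sufficient conditions for several classes of curves \cite{CFPU,JR,LNR}.

We give the criterion in genus one over every field, and then examine how far it extends to higher genus. As in \cite{S,BPR1}, we start from Abel's theorem and use no deformation theory. The new point is to attach a variable to each edge outside the loop. The solutions of Abel's equation then form a group, which is the sum of a freely parametrized subgroup and a finite subgroup.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:one} treats genus one, Sections \ref{sec:sep} and \ref{sec:univ} treat higher genus, and Section \ref{sec:ex} contains an example.\\

We now state the results. Let $(K,v)$ be a complete algebraically closed valued field of residue characteristic $p\geq0$. The \emph{core} of a tropical curve of genus one is its loop, or its vertex of genus one. An elliptic curve $E/K$ is \emph{compatible} with $\Gamma$ if it is a Tate curve $K^*/q^\Z$ with $v(q)$ the length of the loop in the first case, and if it has good reduction in the second. Put $A=\OO^*$, respectively $A=E(K)$, written additively. For $x\in A$, let $\nu(x)$ be the valuation of the formal coordinate of $x$ if $x$ reduces to the origin, and $\nu(x)=0$ otherwise. Put $A_r=\{\nu\geq r\}$ and $A_{r+}=\{\nu>r\}$.

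For $p>0$, let $\eta$ be the valuation of the coefficient of $z^p$ in the multiplication by $p$ of the formal group. It is zero unless $E$ has supersingular reduction. Define
\begin{equation}\label{eq:phi}
\phi(r)=\min\{r+v(p),\ pr+\eta,\ p^2r\},\qquad a*r=\phi^{\ord_pa}(r)\quad(a\in\Q^*),
\end{equation}
where the exponent denotes iteration. For $p=0$, put $\ord_0a=0$ and $a*r=r$. In all cases put $0*r=\infty$.

\begin{defn}\label{def:rigid}
A \emph{branch edge} is an edge, bounded or not, outside the core. It is oriented away from the core, and $u_e\in N$ is its weighted direction. Its \emph{depth} $d(e)$ is the distance from its initial vertex to the core. A \emph{fork} is a pair $(e,e')$ of distinct branch edges with the same initial vertex. The fork is \emph{rigid} if there is a linear form $m\colon N\to\Q$ such that
\[
\bigl(\delta_{fe}-\delta_{fe'}-\langle m,u_f\rangle\bigr)*d(f)>d(e)\qquad\text{for all branch edges }f.
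\]
\end{defn}

\begin{thm}\label{thm:one}
Let $(\Gamma,h)$ be any tropical curve of genus one, and let $E$ be compatible with $\Gamma$. Then $(\Gamma,h)$ is realizable on $E$ if and only if there are torsion points $\zeta_e\in A_{d(e)}$, indexed by the branch edges, such that
\[
\sum_eu_e\otimes\zeta_e=0\ \text{ in }N\otimes A,\qquad \nu(\zeta_e-\zeta_{e'})=d(e)\ \text{ for every rigid fork }(e,e').
\]
It suffices to search for $(\zeta_e)$ in the finite group $Z_B$ of Subsection \ref{subsec:basis}.
\end{thm}

The torsion subgroup of $A$ is explicit (Lemma \ref{lem:tors}), so this is a finite test, and it depends on $E$ only through $\eta$. For instance, let $\ch K=p>0$ and let $\Gamma$ be 3-valent with a loop. Then $(\Gamma,h)$ is realizable if and only if, for every $m\colon N\to\Z$, the minimum of
\[
p^{\ord_p\langle m,u_e\rangle}\,d(e)
\]
over the branch edges with $\langle m,u_e\rangle\neq0$ is zero or is attained at least three times, whenever there is such an edge (Corollary \ref{cor:ws}). For $p=0$, Theorem \ref{thm:one} gives a new proof of the known criterion.

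Now let all vertices of $\Gamma$ have genus zero, and let its loops $L_1,\dots,L_g$ be pairwise disjoint. Suppose that the neighborhoods $U_j=\{x\mid\operatorname{dist}(x,L_j)<r_j\}$ are pairwise disjoint. Prolonging the open ends of $U_j$ gives a tropical curve $(\Gamma_j,h_j)$ of genus one. We say that the radii $r_j$ \emph{separate} the loops if, for every $j$ and every primitive $m\colon N\to\Z$, some branch edge $e$ of $\Gamma_j$ satisfies $\langle m,u_e\rangle*d(e)<r_j$. Here $*$ is taken with $\eta=0$. For $p=0$ this just says that the edges of each $U_j$ span $N_\R$.

\begin{thm}\label{thm:sep}
If the radii $r_j$ separate the loops, then $(\Gamma,h)$ is realizable over $K$ if and only if every $(\Gamma_j,h_j)$ satisfies the condition of Theorem \ref{thm:one}.
\end{thm}

Nishinou remarks in \cite{N}, without details, that his method carries over to disjoint loops. A sufficient condition obtained by joining realizable curves with long edges appears in \cite{LNR}. One would like a condition of well-spacedness type with no separation hypothesis, and eventually for all curves. Our last result shows that any such condition, already in genus two, has to decide arbitrary polynomial systems. We normalize $v$ so that $v(\varpi)=1$ for some $\varpi\in K$.

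\begin{thm}\label{thm:univ}
Fix $g\geq2$. From a finite system $\mathcal F$ of polynomial equations over $\Z$, one can construct in polynomial time an immersive 3-valent tropical curve of genus $g$ with disjoint loops and the following property. For every $K$, it is realizable over $K$ if and only if $\mathcal F$ has a solution in $\OO/\varpi\OO$.

If $K$ and its residue field $k$ have the same characteristic, this means that $\mathcal F$ has a solution in $k$. For every $K$, realizability of such curves is NP-hard.
\end{thm}

The dimension of $N_\R$ grows with $\mathcal F$. Universality theorems in the tradition of Mn\"ev are known for tropical fans \cite{KP} and for divisors on graphs of unbounded genus \cite{Car}. Here the genus is fixed. We give no criterion for curves whose loops meet, and we do not compute enumerative multiplicities.

\section{Preliminaries}\label{sec:pre}
\subsection{Tropical curves and realizations}
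The valuation of $K$ is real and nontrivial. We write $\Lambda\supset\Q$ for the value group, $\OO$ for the valuation ring, $\mm$ for its maximal ideal and $k$ for the residue field. Let $N$ be a lattice and $M$ its dual.

A \emph{tropical curve} consists of a finite connected graph $\Gamma$ and a continuous map $h\colon\Gamma\to N_\R$, as follows.
\begin{itemize}
\item Bounded edges have lengths in $\Lambda_{>0}$, and there is at least one unbounded edge, or \emph{leg}.
\item Each vertex has a genus, and vertices of genus zero have valence at least two.
\item The map $h$ sends vertices to $N\otimes\Lambda$, has a constant derivative $u_e\in N$ on each oriented edge $e$, and is balanced at each vertex.
\end{itemize}
The genus of $\Gamma$ is its first Betti number plus the genera of the vertices. We allow $u_e=0$, and call $h$ \emph{immersive} if this never happens. The length of a non-contracted edge is the integral length of its image divided by its weight, as in \cite{N}.

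A \emph{realization} of $(\Gamma,h)$ on a smooth projective curve $C/K$ consists of distinct points $x_i\in C(K)$ indexed by the legs, a morphism $F\colon C\setminus\{x_i\}\to N\otimes\mathbb G_m$, and an isometry from $\Gamma$ to the skeleton of $(C,(x_i))$ under which $h=\trop\circ F$. The isometry sends the leg $i$ towards $x_i$, and sends vertices to points of type 2 of the same genus. This is the valued field version of smoothability in \cite{N}.

\begin{lem}\label{lem:abel}
Let $\Gamma$ be the skeleton of $(C,(x_i))$. A morphism $F$ as above exists if and only if $\sum_iu_i\otimes[x_i]=0$ in $N\otimes\Pic(C)$.
\end{lem}
\begin{proof}
By the slope formula \cite[Theorem 5.15]{BPR2}, the valuation of a unit on $C\setminus\{x_i\}$ is a balanced function on $\Gamma$, affine on the edges, whose slope on the leg $i$ is its order at $x_i$. This gives necessity. Conversely, if the class vanishes, there is a morphism $F$ of order $u_i$ at each $x_i$. Then $\trop\circ F-h$ is balanced and bounded, hence constant, and a translate of $F$ works.
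\end{proof}

Let $L$ be a loop of length $\ell$ which meets no other loop. Cut it at a $\Lambda$-rational interior point of an edge, and identify it with $[0,\ell]$. Let $w$ be the derivative of $h$ at the cut point, and let $\rho_i\in(0,\ell)$ be the point of $L$ nearest to the leg $i$. At $\rho$, the derivative of $h$ drops by $\sum_{\rho_i=\rho}u_i$. Integrating by parts in $\int_0^\ell h'=0$, we get
\begin{equation}\label{eq:close}
\ell w+\sum_i\rho_iu_i=0.
\end{equation}

\subsection{The filtration of $A$}
For $p>0$, the function $\phi$ is an increasing bijection of $[0,\infty]$, and $\phi(r)>r$ for $0<r<\infty$. Hence, for every $p$, the number $a*r$ is monotone in $r$, and
\begin{equation}\label{eq:star}
(aa')*r=a*(a'*r),\qquad(a+a')*r\geq\min\{a*r,\ a'*r\}.
\end{equation}

\begin{lem}\label{lem:mult}
For $r\in\Lambda_{\geq0}$ and $c\in\Z$, the group $A_r/A_{r+}$ is infinite, and $cA_r=A_{c*r}$.
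\end{lem}
\begin{proof}
The quotient is $k$ if $r>0$. If $r=0$, it is $k^*$ or the group of $k$-points of an elliptic curve. The group $A_0=A$ is divisible, so let $r>0$. Then $A_r$ is a closed disc, and a series $\sum_{j\geq1}c_jz^j$ maps it onto $A_{r'}$, where $r'=\min_j(v(c_j)+jr)$. For multiplication by an integer which is a unit of $\OO$, we get $r'=r$.

For multiplication by $p$ we have $c_1=p$. Modulo $p$ the series is a series in $z^p$, modulo $(p,c_p)$ it is a series in $z^{p^2}$, and one of $c_p,c_{p^2}$ is a unit (see \cite[\S\S3.6, 3.7]{NK}). Thus $r'=\phi(r)$. The general case follows by composition.
\end{proof}

Nonzero torsion points whose order is not a power of $p$ have $\nu=0$. For a Tate curve, the torsion points are the roots of unity, and those of order $p^s>1$ have $\nu=v(p)/(p^s-p^{s-1})$. The case of good reduction is as follows.

\begin{lem}\label{lem:tors}
Let $p>0$ and let $E$ have good reduction. Put $\eta'=\min\{\eta,\,pv(p)/(p+1)\}$ and
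\[
\kappa_1=\frac{\eta'}{p^2-p},\qquad\kappa_2=\frac{v(p)-\eta'}{p-1},
\]
with $\kappa_2=\infty$ if $\ch K=p$. Then $A[p^\infty]$ is a direct sum of copies of $\Q_p/\Z_p$, one for each finite $\kappa_i$. These have generators $\zeta_{i,s}$ of order $p^s$, with $p\zeta_{i,s+1}=\zeta_{i,s}$, such that $A_r\cap A[p^\infty]$ is generated by the $\zeta_{i,s}$ with $p^{1-s}*\kappa_i\geq r$.
\end{lem}
\begin{proof}
The Newton polygon of multiplication by $p$ gives a basis $\zeta_{i,1}$ of $A[p]$ adapted to the filtration, with $\nu(\zeta_{i,1})=\kappa_i$. By Lemma \ref{lem:mult}, choose successive $p$-th roots $\zeta_{i,s}\in A_{p^{1-s}*\kappa_i}$. Let $x\in A_r$ have $p$-power order. By induction on the order, $px\in A_{p*r}$ equals $px'$ for a combination $x'$ of the asserted generators. Then $x-x'\in A_r\cap A[p]$ is such a combination too.
\end{proof}

\subsection{Mumford curves with disjoint loops}\label{subsec:mum}
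Let $\Gamma$ have vertices of genus zero and disjoint loops $L_j$ of lengths $\ell_j$. Cut each loop as above and prolong both ends to legs, obtaining a tree $\Gamma^\flat$. A \emph{configuration} consists of points $x_i\in\PP^1(K)$, coordinates $z_j$ on $\PP^1$, and elements $q_j$ with $v(q_j)=\ell_j$. We require that the $x_i$ and the zeros and poles of the $z_j$ have convex hull $\Gamma^\flat$ in $\PP^{1,\mathrm{an}}$, and that $v(z_j)$ restricts to the coordinate of $[0,\ell_j]$.

The maps $\gamma_j\colon z_j\mapsto q_jz_j$ freely generate a Schottky group $G$. Let $\Omega$ be its domain of discontinuity. The marked curve $C=\Omega/G$ has skeleton $\Gamma$, and every marked curve with skeleton $\Gamma$ arises in this way \cite{GP}. For a divisor $D=\sum n_xx$ of degree zero on $\Omega$, put
\[
\theta_j(D)=\prod_{\gamma\in G/\langle\gamma_j\rangle}\ \prod_xz_j(\gamma^{-1}x)^{n_x}.
\]
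The outer product has one factor for each lift of $L_j$. We use two standard facts \cite{MD,GP}.
\begin{enumerate}[(M1)]
\item The map $\theta=(\theta_j)$ identifies $\Pic^0(C)$ with the quotient of $(K^*)^g$ by a lattice which meets $(\OO^*)^g$ trivially.
\item For $D=x-x'$, each factor is a cross ratio. If the geodesic $[x,x']$ is at distance $\delta>0$ from the corresponding lift, then the factor minus one has valuation $\delta$.
\end{enumerate}
By (M2), the products converge uniformly in affinoid families of configurations.

\begin{lem}\label{lem:surj}
An analytic map between closed polydiscs, or between products of circles, is surjective on $K$-points if its reduction is finite and surjective.
\end{lem}
\begin{proof}
The map of affinoid algebras is finite because its reduction is \cite[6.3.5, Theorem 1]{BGR}. It is injective because its reduction is. Now apply lying over.
\end{proof}

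\section{Correspondence theorem for tropical curves of genus one}\label{sec:one}
Fix $(\Gamma,h)$ of genus one and a compatible curve $E$.

\subsection{Step 1: One variable for each branch edge}
Consider the group
\[
S=\Bigl\{y\in\prod_eA_{d(e)}\ \Bigm|\ \sum_eu_e\otimes y_e=0\Bigr\},
\]
where $e$ runs over the branch edges. A fork $\mathfrak f=(e,e')$ defines a homomorphism
\[
\pi_{\mathfrak f}\colon S\to A_{d(e)}/A_{d(e)+},\qquad y\mapsto y_e-y_{e'}.
\]

\begin{lem}\label{lem:S}
The curve $(\Gamma,h)$ is realizable on $E$ if and only if some $y\in S$ satisfies $\pi_{\mathfrak f}(y)\neq0$ for all forks $\mathfrak f$.
\end{lem}
\begin{proof}
We first choose a base point $c_i\in E(K)$ for each leg. If $E$ has good reduction, put $c_i=0$. If $E=K^*/q^\Z$, identify the loop with $\R/\ell\Z$. Up to translation and inversion on $E$, any realization uses this identification. Since $\OO^*$ is divisible, $v$ has a homomorphic section $\sigma\colon\Lambda\to K^*$ with $\sigma(\ell)=q$. Let $c_i$ be the class of $\sigma(\rho_i)$. In both cases $\sum u_i\otimes c_i=0$, by \eqref{eq:close}.

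The points of $E(K)$ with a given retraction to the core form a coset of $A$. The rays from the core to two such points $x,x'$ share a segment of length $\nu(x-x')$. Hence $(E,(x_i))$ has skeleton $\Gamma$ if and only if $x_i\in c_i+A$ for all $i$, and
\begin{equation}\label{eq:tree}
\nu(x_i-x_j)=d(e)\quad\text{whenever the paths to the legs $i,j$ part at a fork $(e,e')$.}
\end{equation}

Given $y\in\prod A_{d(e)}$, put $x_i=c_i+\sum y_e$, where the sum is over the path from the core to the leg $i$, including that leg. Depths increase strictly along a path. So \eqref{eq:tree} is equivalent to $\nu(y_e-y_{e'})=d(e)$ for all forks. By balancing, $u_e$ is the sum of the $u_i$ over the legs beyond $e$, so $\sum u_i\otimes x_i=\sum u_e\otimes y_e$.

Every family $(x_i)$ with skeleton $\Gamma$ has this form. Indeed, choose a leg $i(e)$ beyond each $e$, with $i(e)=e$ for a leg. Put $y_e=x_{i(e)}-c_{i(e)}$ if $d(e)=0$. Otherwise put $y_e=x_{i(e)}-x_{i(e_0)}$, where $e_0$ is the edge preceding $e$. The assertion now follows from Lemma \ref{lem:abel}.
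\end{proof}

\subsection{Step 2: Decomposition of the group of solutions}\label{subsec:basis}
The next lemma is the exchange argument for valuated matroids \cite{DW}.

\begin{lem}\label{lem:basis}
There is a set $B$ of branch edges such that $(u_b)_{b\in B}$ is a basis of the $\Q$-span of all $u_e$, and the coefficients in $u_f=\sum_ba_{bf}u_b$ satisfy
\begin{equation}\label{eq:adapted}
a_{bf}*d(f)\geq d(b)\qquad\text{for all }b\in B\text{ and all branch edges }f.
\end{equation}
\end{lem}
\begin{proof}
Choose an increasing function $\psi\colon(0,\infty)\to\R$ with $\psi(a*r)=\psi(r)+\ord_pa$ for $a\in\Q^*$. For $p=0$ take the identity. For $p>0$, map $[1,\phi(1)]$ linearly onto $[0,1]$ and extend by iteration.

Let $B_0$ be a set of edges of depth zero which gives a basis of the span of the vectors of depth zero. Among the bases $B\supset B_0$, choose one which minimizes
\[
\ord_p\det(u_b)_{b\in B}+\sum_{b\in B\setminus B_0}\psi(d(b)),
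\]
the determinant being taken in a fixed basis of the span. Inequality \eqref{eq:adapted} is trivial if $b\in B_0$ or $a_{bf}=0$. Otherwise $d(f)>0$, and replacing $b$ by $f$ gives another basis containing $B_0$. Minimality gives $\ord_pa_{bf}+\psi(d(f))\geq\psi(d(b))$, which is \eqref{eq:adapted}.
\end{proof}

Fix such a $B$. Choose $m_b\in M_\Q$ with $\langle m_b,u_{b'}\rangle=\delta_{bb'}$, and an integer $n>0$ with $nm_b\in M$ for all $b$. Put
\[
Z_B=\{y\in S\mid y_f=0\text{ for all }f\notin B\}.
\]
Pairing the equation of $S$ with $nm_b$ shows that $n$ kills $Z_B$. So $Z_B$ is finite.

For arbitrary elements $\tau_f\in A_{n^{-1}*d(f)}$, $f\notin B$, put
\begin{equation}\label{eq:param}
y_f=n\tau_f\quad(f\notin B),\qquad y_b=-\sum_{f\notin B}(na_{bf})\tau_f\quad(b\in B).
\end{equation}
By Lemma \ref{lem:mult} and \eqref{eq:adapted}, this is an element of $S$. Let $S^\circ$ be the subgroup of all such elements. By Lemma \ref{lem:mult} again, $S^\circ$ surjects onto $\prod_{f\notin B}A_{d(f)}$. Therefore
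\begin{equation}\label{eq:dec}
S=S^\circ+Z_B.
\end{equation}

\begin{lem}\label{lem:dich}
If a fork $\mathfrak f$ is rigid, then $\pi_{\mathfrak f}$ vanishes on $S^\circ$. Otherwise its restriction to $S^\circ$ is surjective.
\end{lem}
\begin{proof}
Let $\mathfrak f=(e,e')$. Put $r=d(e)$, $\epsilon_f=\delta_{fe}-\delta_{fe'}$ and $c_f=\epsilon_f-\sum_b\epsilon_ba_{bf}$. Note that $c_b=0$ for $b\in B$. For an element \eqref{eq:param} we have $y_e-y_{e'}=\sum_{f\notin B}(nc_f)\tau_f$. By Lemma \ref{lem:mult}, these differences fill out $A_{r'}$, where $r'=\min_fc_f*d(f)$. In particular $r'\geq r$. It remains to show that $\mathfrak f$ is rigid if and only if $r'>r$.

If $r'>r$, then $m=\sum_b\epsilon_bm_b$ satisfies Definition \ref{def:rigid}. Conversely, let $m$ satisfy that definition, and put $c'_f=\epsilon_f-\langle m,u_f\rangle$. Then $c_f=c'_f-\sum_bc'_ba_{bf}$. By \eqref{eq:star} and \eqref{eq:adapted},
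\[
c_f*d(f)\geq\min\Bigl\{c'_f*d(f),\ \min_bc'_b*d(b)\Bigr\}>r.\qedhere
\]
\end{proof}

In particular, rigidity is tested by the single form $\sum_b\epsilon_bm_b$.

\subsection{Step 3: Existence of realizations}
\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $(\Gamma,h)$ is realizable on $E$, and take $y$ as in Lemma \ref{lem:S}. By \eqref{eq:dec}, $y=y^\circ+\zeta$ with $y^\circ\in S^\circ$ and $\zeta\in Z_B$. By Lemma \ref{lem:dich}, $\pi_{\mathfrak f}(\zeta)=\pi_{\mathfrak f}(y)\neq0$ for every rigid fork. So $\zeta$ is as required.

Conversely, let $\zeta\in S$ satisfy $\pi_{\mathfrak f}(\zeta)\neq0$ for all rigid forks. If $\mathfrak f$ is not rigid, the elements $y^\circ\in S^\circ$ with $\pi_{\mathfrak f}(y^\circ+\zeta)=0$ form a coset of a subgroup of infinite index, by Lemmas \ref{lem:mult} and \ref{lem:dich}. A group is never a finite union of cosets of subgroups of infinite index \cite{Ne}. So some $y^\circ$ avoids all these cosets. Then $\pi_{\mathfrak f}(y^\circ+\zeta)\neq0$ for every fork, rigid or not, and Lemma \ref{lem:S} applies.
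\end{proof}

\subsection{Relation to well-spacedness}
We call $(\Gamma,h)$ \emph{well-spaced for $E$} if, for every $m\in M$, the minimum of $\langle m,u_e\rangle*d(e)$ over the branch edges is $0$, is $\infty$, or is attained at least three times. For $p=0$ this is the well-spacedness of \cite{RSW}.

\begin{cor}\label{cor:ws}
The curve $(\Gamma,h)$ is well-spaced for $E$ if and only if it has no rigid fork of positive depth. This condition is necessary for realizability on $E$ if $A_{0+}$ is torsion free, as it is when $p=0$, or when $\ch K=p$ and $\eta=0$. It is sufficient if no rigid fork starts on the core, for example if $\Gamma$ is 3-valent with a loop.
\end{cor}
\begin{proof}
Write $a\equiv a'$ if $a=a'$ or $\ord_p(a-a')>0$. Rescaling $m$ by an element of $\Q^*$ does not affect the condition on the minimum, so we may allow $m\in M_\Q$.

If $m$ makes a fork $(e,e')$ of positive depth rigid, then $\langle m,u_e\rangle\equiv1$ and $\langle m,u_{e'}\rangle\equiv-1$. The minimum is $d(e)$, and it is attained exactly at $e$ and $e'$.

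Conversely, suppose that the minimum is positive, finite, and attained at most twice. Let $e$ attain it, and rescale so that $\langle m,u_e\rangle=1$. The preceding edge $e_0$ has smaller depth, so $\langle m,u_{e_0}\rangle\equiv0$. An edge $f$ with the same initial vertex as $e$ either attains the minimum or has $\langle m,u_f\rangle\equiv0$. By balancing, exactly one such edge $e'\neq e$ attains it, and $\langle m,u_{e'}\rangle\equiv-1$. So $(e,e')$ is rigid.

The other assertions follow from Theorem \ref{thm:one}, taking $\zeta=0$ for the last one.
\end{proof}

\begin{rem}
For $p=0$ and a Tate curve, $Z_B$ is the kernel of the map $(\Q/\Z)^{B_0}\to N\otimes\Q/\Z$ given by the $u_b$. Its elements correspond to the lattice points of a half-open parallelotope, and the rigid forks of depth zero exclude some of them. This is the lattice point condition of \cite{N,CK}.
\end{rem}

\section{Curves of higher genus I: Separated loops}\label{sec:sep}
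We prove Theorem \ref{thm:sep}. Here $A=\OO^*$, and $N\otimes K^*$ is written additively.

\subsection{Step 1: Correcting small errors}
The branch edges of $\Gamma_j$ span $N_\Q$. Choose $B=B_j$ and $m_b$ for $\Gamma_j$ as in Subsection \ref{subsec:basis}, with one integer $n$ for all $j$. Write $m_b=m/c$ with $m\in M$ primitive and $c\in\Q^*$. By hypothesis, some $e$ satisfies $(ca_{be})*d(e)<r_j$. Thus $c*d(b)<r_j$ by \eqref{eq:adapted}, and so
\begin{equation}\label{eq:small}
\langle m_b,u\rangle*r_j>d(b)\qquad(b\in B_j,\ u\in N).
\end{equation}
It is enough to test \eqref{eq:small} on a basis of $N$, so it survives a small decrease of $r_j$. Such a decrease does not change $\Gamma_j$. We may therefore assume that $r_j\in\Lambda$, that the closures of the $U_j$ are disjoint, and that their boundaries contain no vertex. Fix also a positive $r'_j<r_j$ in $\Lambda$ which satisfies \eqref{eq:small}, and put $s_j=n^{-1}*r'_j$.

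For $\tau\in N\otimes A_{s_j}$ put $y_b(\tau)=\langle nm_b,\tau\rangle$. Then
\begin{equation}\label{eq:corr}
y_b(\tau)\in A_{d(b)+},\qquad\sum_{b\in B_j}u_b\otimes y_b(\tau)=n\tau.
\end{equation}

Let $w_j$ be the derivative of $h$ at the cut point of $L_j$. Consider $q_j$ and points $\xi_e\in K^*$, indexed by the legs of $\Gamma_j$, which form a configuration for $\Gamma_j$. By Lemma \ref{lem:abel} and \eqref{eq:close}, they give a realization if and only if
\[
\Phi_j:=w_j\otimes q_j+\sum_eu_e\otimes\xi_e
\]
vanishes. Multiply all $\xi_e$ beyond $b$ by $y_b(\tau)$, for each $b\in B_j$. By \eqref{eq:corr}, this preserves the skeleton and adds $n\tau$ to $\Phi_j$.

\subsection{Step 2: Comparison of the two Abel maps}
Take a configuration for $\Gamma$. Let $o_j$ be the point $z_j=1$, and put
\[
D=\sum_iu_i\otimes x_i+\sum_jw_j\otimes(\gamma_jo_j-o_j).
\]
Its image in $C$ is $\sum u_i\otimes x_i$. For each leg $e$ of $\Gamma_j$, choose an end of $\Gamma^\flat$ beyond $e$, and let $\xi_e$ be its $z_j$-coordinate. These points form a configuration for $\Gamma_j$. We claim that
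\begin{equation}\label{eq:comp}
\theta_j(D)\equiv\Phi_j\pmod{N\otimes A_{r_j}}.
\end{equation}

All points beyond the boundary point of $U_j$ on $e$ have $z_j$-coordinates congruent modulo $A_{r_j}$. So the factor of $\theta_j(D)$ with $\gamma=1$ is congruent to $\Phi_j$. Now take any other lift of $L_j$. The geodesic joining it to the convex hull of the support of $D$ projects to a path which meets $L_j$ and a second loop. This path is longer than $r_j$, so (M2) gives \eqref{eq:comp}.

By \eqref{eq:close}, $\Phi_j$ lies in $N\otimes\OO^*$. Hence, by (M1) and Lemma \ref{lem:abel}, the configuration realizes $(\Gamma,h)$ if and only if $\theta_j(D)=0$ in $N\otimes A$ for all $j$.

\subsection{Step 3: Proof of Theorem \ref{thm:sep}}
If $(\Gamma,h)$ is realizable, then \eqref{eq:comp} gives configurations for the $\Gamma_j$ with $\Phi_j\in N\otimes A_{r_j}$. By Lemma \ref{lem:mult}, $\Phi_j=-n\tau$ for some $\tau\in N\otimes A_{s_j}$. Step 1 then gives a realization of $(\Gamma_j,h_j)$.

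Conversely, take realizations of all $(\Gamma_j,h_j)$. Cut $\Gamma^\flat$ at the boundary points of the $U_j$. Embed the pieces $U_j$ in $\PP^{1,\mathrm{an}}$ by the given realizations, and embed the other pieces by any isometries taking vertices to points of type 2. The group $\mathrm{PGL}_2(K)$ is transitive on points of type 2 with two distinct tangent directions, so the pieces can be glued one after another. We obtain a configuration for $\Gamma$ with $\Phi_j\in N\otimes A_{r_j}$ for all $j$.

Let $\tau=(\tau_j)$ vary in the closed polydisc $\prod_jN\otimes A_{s_j}$. Go through all $j$ and $b\in B_j$ in a fixed order. At each step, apply the transformation $z_j\mapsto y_b(\tau_j)z_j$ to the points beyond $b$, and transport by it the coordinates $z_{j'}$ of the loops beyond $b$.

By \eqref{eq:corr}, this transformation preserves the open disc which contains $b$ and whose boundary is the initial vertex of $b$. It also preserves the complementary closed disc. So we again have a configuration, and $\Phi_j$ changes by $u_b\otimes y_b(\tau_j)$. For $j'\neq j$, the $z_{j'}$-coordinates change only for points in the one of these two discs which does not contain $L_{j'}$. That disc is at distance greater than $r_{j'}$ from $L_{j'}$. So $\Phi_{j'}$ is unchanged modulo $N\otimes A_{r_{j'}}$.

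We have constructed an analytic family of configurations with
\[
\theta_j(D(\tau))\equiv n\tau_j\pmod{N\otimes A_{r_j}}.
\]
Since $r_j>r'_j$, the map $\tau\mapsto(\theta_j(D(\tau)))_j$ to the polydisc $\prod_jN\otimes A_{r'_j}$ has the same reduction as multiplication by $n$. In each coordinate, this reduction is a nonconstant polynomial in the corresponding variable. By Lemma \ref{lem:surj}, some $\tau$ is mapped to zero. It gives a realization of $(\Gamma,h)$.\qed

\section{Curves of higher genus II: Universality}\label{sec:univ}
We prove Theorem \ref{thm:univ}. The idea is that two nearby points on a curve of genus two contribute two independent small parameters to the Jacobian, and the ratio of these parameters records where the points are. Thus the graph can impose quadratic equations, while $h$ imposes linear ones.

\subsection{Step 1: A normal form for the equations}
Put $\bar\OO=\OO/\varpi\OO$. A \emph{block system} has unknowns partitioned into left blocks and right blocks, and constraints
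\begin{equation}\label{eq:con}
\lambda(a)/b=\lambda'(a)/b'.
\end{equation}
Here $\lambda,\lambda'$ are integral linear forms in the unknowns of one left block, and $b\neq b'$ are unknowns of one right block. No two constraints use the same pair of blocks. In a \emph{solution}, all unknowns and all values $\lambda(a),\lambda'(a)$ are required to be units of $\bar\OO$.

\begin{lem}
From $\mathcal F$ one constructs in polynomial time a block system, independent of $K$, which has a solution if and only if $\mathcal F$ has a solution in $\bar\OO$.
\end{lem}
\begin{proof}
Introduce new unknowns so that all equations have degree at most two. Every element of $\bar\OO$ is a difference of two units, so we may replace each unknown by a difference of two unit unknowns. Give a new name to each product of two unknowns, and homogenize with a unit $a_0$. The equations now have the forms $a_l/a_i=a_j/a_0$ and $\lambda(a)=0$. Rewrite the latter as $(a_0+\lambda(a))/a_0=a_0/a_0$.

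Thus every equation reads $\lambda_1/\lambda_2=\lambda_3/\lambda_4$, with unit values. Put all the unknowns so far in one left block. For each equation, add a left block $\{a',a''\}$, right blocks $\{b_1,b_2\}$ and $\{b_3,b_4\}$, and the constraints
\[
\frac{\lambda_1}{b_1}=\frac{\lambda_2}{b_2},\qquad\frac{a'}{b_1}=\frac{a''}{b_2},\qquad\frac{a'}{b_3}=\frac{a''}{b_4},\qquad\frac{\lambda_3}{b_3}=\frac{\lambda_4}{b_4}.
\]
They can be solved exactly when $\lambda_1/\lambda_2=\lambda_3/\lambda_4$.
\end{proof}

\subsection{Step 2: The tropical curve}
Assign the numbers $4,4^2,4^3,\dots$ in turn to the right blocks, the left unknowns, the left blocks and the right unknowns. Call them $\beta(J)$, $\beta_a$, $\alpha(I)$ and $\alpha_b$, respectively. Distinct pairs of these numbers have distinct differences.

Take loops $L_1,\dots,L_g$ of length $R$. Join $L_1$ to $L_2$ by a bridge of length $1$. Join $L_3,\dots,L_g$ to distinct points of $L_1$ by bridges of length $R$. The integer $R$ is ten times the sum of $g$, the largest assigned number and the number of cherries defined next.

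A \emph{cherry of type $(\alpha,\beta)$} is a vertex with two legs, joined to $L_2$ by a path of length $\beta$. The path is attached at distance $s=\alpha-\beta-1$ from the bridge, in a fixed direction along $L_2$. So the cherry is at distance $\alpha$ from $L_1$ and $\beta$ from $L_2$. We attach the following cherries.
\begin{itemize}
\item For a left unknown $a\in I$, a cherry $w_a$ of type $(\alpha(I),\beta_a)$.
\item For a right unknown $b\in J$, a cherry $w_b$ of type $(\alpha_b,\beta(J))$.
\item For a constraint \eqref{eq:con} on the blocks $I,J$, two cherries $w,w'$ of type $(\alpha(I),\beta(J))$, whose paths share exactly an initial segment of length $1$.
\end{itemize}
Different types are attached at different points, and always $s,\beta\geq2$.

For each cherry $w$ and each $j\geq3$, attach four auxiliary legs to $L_j$, at unit spacing on a new arc which contains no other vertex. The resulting graph $\Gamma$ is 3-valent. We choose the cut points off these arcs, and off the arc of $L_2$ running from the bridge through the attaching points.

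Let $\varphi_w$ be the balanced function with slopes $1,-1$ on the legs of $w$, slopes $1,-1,-1,1$ on each quadruple of its auxiliary legs, and value zero away from these legs and arcs. For each constraint, $h$ has the two coordinates
\[
\varphi_w-\sum_a\lambda_a\varphi_{w_a}-\varphi_{w_b},\qquad\varphi_{w'}-\sum_a\lambda'_a\varphi_{w_a}-\varphi_{w_{b'}},
\]
where $\lambda_a,\lambda'_a$ are the coefficients of $\lambda,\lambda'$.

\subsection{Step 3: The class of a cherry}
Fix a Mumford curve whose skeleton consists of the loops and bridges. Let $z$ be the multiple of $z_2$ which takes the value $1$ at the zero of $z_1$. Its value $\xi$ at the pole of $z_1$ satisfies $v(\xi-1)=1$. We orient $L_2$ so that cherries are attached at $v(z)=s$. Put $c=(1-\xi)/\xi$.

For a cherry $w$, choose points for its legs and its auxiliary legs, in the positions prescribed by $\Gamma$. Let $D_w$ be their sum, weighted by the slopes of $\varphi_w$. Let $z_w$ be the $z$-coordinate of the point on the leg of $w$ of slope $-1$. Put
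\[
P_w=\theta_1(D_w)-1,\qquad Q_w=\theta_2(D_w)-1.
\]
We write $X\approx Y$ if $v(X/Y-1)\geq2$.

\begin{lem}\label{lem:cherry}
Let $w$ have type $(\alpha,\beta)$. Then $\theta(D_w)\in(\OO^*)^g$, and
\[
v(P_w)=\alpha,\qquad v(Q_w)=\beta,\qquad P_w/(cQ_w)\approx z_w.
\]
Conversely, every $(\theta_j)\in(\OO^*)^g$ with $v(\theta_1-1)=\alpha$ and $v(\theta_2-1)=\beta$ equals $\theta(D_w)$ for some choice of the points.
\end{lem}
\begin{proof}
The two points of the cherry are $z_w$ and $z=z_w(1+\delta)$, where $v(z_w)=s$ and $v(\delta)=\beta$. Their factors with $\gamma=1$ in $\theta_2$ and $\theta_1$ are $1+\delta$ and
\[
\frac{(z-1)(z_w-\xi)}{(z-\xi)(z_w-1)}=1+\frac{cz_w\delta}{(1-z/\xi)(1-z_w)}.
\]
All other lifts of $L_1$ and $L_2$ are at distance at least $R-s\geq\alpha+2$ from the cherry. The auxiliary arcs are at distance at least $R$ from all lifts of $L_1$ and $L_2$. By (M2), $Q_w\approx\delta$ and $P_w\approx cz_w\delta$.

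For $j\geq3$, (M2) shows that $\theta_j(D_w)$ is congruent modulo $\mm$ to the unit $t_1t_4/(t_2t_3)$, where $t_1,\dots,t_4$ are the $z_j$-coordinates of the auxiliary points on $L_j$.

For the converse, let $z_w$, $\delta$ and each $t_1$ vary on their circles. After rescaling, $(P_w/(cQ_w),Q_w,\theta_3,\dots,\theta_g)$ is an analytic self-map of a product of unit circles whose reduction is the identity. Apply Lemma \ref{lem:surj}.
\end{proof}

\subsection{Step 4: Realizations and solutions}
Choose points for all cherries as in Step 3. They have skeleton $\Gamma$ if and only if $v(z_w/z_{w'}-1)=1$ for every constraint. By Lemma \ref{lem:cherry}, this means
\begin{equation}\label{eq:quad}
v\Bigl(\frac{P_wQ_{w'}}{P_{w'}Q_w}-1\Bigr)=1.
\end{equation}
By Lemma \ref{lem:abel} and (M1), they then realize $h$ if and only if, for every constraint,
\begin{equation}\label{eq:lin}
\theta(D_w)=\theta(D_{w_b})\prod_a\theta(D_{w_a})^{\lambda_a},\qquad\theta(D_{w'})=\theta(D_{w_{b'}})\prod_a\theta(D_{w_a})^{\lambda'_a}.
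\end{equation}

Define units $\tilde a,\tilde b$ by $P_{w_a}=\varpi^{\alpha(I)}\tilde a$ and $Q_{w_b}=\varpi^{\beta(J)}\tilde b$. We have $\alpha_b\geq\alpha(I)+2$ and $\beta_a\geq\beta(J)+2$. Hence \eqref{eq:lin} gives
\begin{equation}\label{eq:lead}
\varpi^{-\alpha(I)}P_w\equiv\lambda(\tilde a),\qquad\varpi^{-\beta(J)}Q_w\equiv\tilde b\pmod{\varpi^2},
\end{equation}
and likewise for $w'$.

Suppose that $(\Gamma,h)$ is realizable. By Lemma \ref{lem:cherry} and \eqref{eq:lead}, $\lambda(\tilde a)$ and $\lambda'(\tilde a)$ are units. Condition \eqref{eq:quad} becomes
\begin{equation}\label{eq:exact}
v\Bigl(\frac{\lambda(\tilde a)\,\tilde b'}{\lambda'(\tilde a)\,\tilde b}-1\Bigr)=1.
\end{equation}
So the classes of the $\tilde a,\tilde b$ in $\bar\OO$ solve the block system.

Conversely, lift a solution to units $\tilde a,\tilde b$ of $\OO$. The expression inside $v$ in \eqref{eq:exact} lies in $\varpi\OO$. Replace each $\tilde b$ by $\tilde b(1+\varpi\epsilon_b)$ with $\epsilon_b\in\OO$. This changes the expression by $\varpi(\epsilon_{b'}-\epsilon_b)$ modulo $\varpi\mm$. Since $b\neq b'$ and $k$ is infinite, a general choice makes \eqref{eq:exact} hold for all constraints.

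Take any Mumford curve as in Step 3. By Lemma \ref{lem:cherry}, choose the points of $w_a$ and $w_b$ so that
\begin{align*}
\theta(D_{w_a})&=(1+\varpi^{\alpha(I)}\tilde a,\ 1+\varpi^{\beta_a},\ 1,\dots,1),\\
\theta(D_{w_b})&=(1+\varpi^{\alpha_b},\ 1+\varpi^{\beta(J)}\tilde b,\ 1,\dots,1).
\end{align*}
By the computation \eqref{eq:lead}, the right hand sides of \eqref{eq:lin} have the valuations required in Lemma \ref{lem:cherry}. So the remaining cherries can be placed so that \eqref{eq:lin} holds. Then \eqref{eq:quad} follows from \eqref{eq:lead} and \eqref{eq:exact}, and we have a realization.

\subsection{Step 5: Passing to an immersion}
We add one more coordinate $H$. At every vertex, give $H$ the value $0$ and the outgoing slopes $1,1,-2$. Extend it linearly along the legs. Extend it over each bounded edge by a piecewise linear function with nonzero integer slopes and rational break points, at one of which the slope passes from $2$ to $1$. Finitely many patterns, rescaled to the edge lengths, suffice for this.

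At each break point attach a leg, on which $h$ is constant and $H$ has the slope required by balancing. The resulting curve $(\Gamma',(h,H))$ is 3-valent and immersive. Any realization of it gives one of $(\Gamma,h)$, by forgetting $H$ and the new points.

For the converse we use Jell's lifting theorem \cite[Theorem C]{J}. Let $C$ be a Mumford curve, and let $\mathrm{ret}$ be the retraction to a finite skeleton. Let $e_1,\dots,e_g$ be edges forming the complement of a spanning tree, with $\Lambda$-rational interior points $P_1,\dots,P_g$. The theorem says that if $D$ has degree $g$ and $\mathrm{ret}_*D-\sum P_j$ is principal, then $D-\sum y_j$ is principal for some $y_j\in C(K)$ with $\mathrm{ret}(y_j)=P_j$.

Given a realization of $(\Gamma,h)$, take the bounded part of $\Gamma$ as the skeleton. Let $P_j\in L_j$ be a break point whose new leg has slope $1$. Choose arbitrary points over the other break points. Let $-D$ be the sum of these points and the old marked points, weighted by the slopes of $H$ on their legs. The theorem gives points $y_j$ for which the divisor prescribed by $H$ is principal. By Lemma \ref{lem:abel}, $(\Gamma',(h,H))$ is realizable.

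All lengths and slopes, written in binary, are computed in polynomial time. This proves the first assertion of Theorem \ref{thm:univ}. If $\ch K=\ch k$, then $\OO$ contains a field which maps isomorphically onto $k$, so solvability in $\bar\OO$ and in $k$ are equivalent. Finally, $x^2=x$ has only the solutions $0$ and $1$ in the local ring $\bar\OO$. So systems $\mathcal F$ encode Boolean satisfiability, for every $K$.\qed

\section{An example}\label{sec:ex}
\begin{example}\label{ex}
Let $N=\Z$ and let $p$ be a prime. Take a contracted core with two contracted edges of lengths $r_1$ and $r_2$. The first ends in two legs of slopes $\pm p$, and the second in two legs of slopes $\pm1$. In residue characteristic zero, this curve is realizable exactly when $r_1=r_2$.

Now let the residue characteristic be $p$. There are three cases.
\begin{itemize}
\item If $r_2=\phi(r_1)$, no fork is rigid, and the curve is realizable on $E$.
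\item If $r_2<\phi(r_1)$, the second pair of legs is a rigid fork. The equation of $S$ forces the difference of its variables into $A_{\phi(r_1)}$, so the curve is not realizable on $E$.
\item If $r_2>\phi(r_1)$, the first pair of legs is the only rigid fork. The curve is realizable on $E$ exactly when $A$ has a point of order $p$ with $\nu=r_1$.
\end{itemize}
In particular, the curve with $r_1=r_2$ is never realizable, although it is well-spaced in the sense of \cite{S}. For a loop in characteristic $p$, the condition is $r_2=pr_1$. For a loop in mixed characteristic, the realizable locus is the graph of $r_2=\min\{pr_1,\,r_1+v(p)\}$ together with the ray above its corner $r_1=v(p)/(p-1)$. So it is not invariant under scaling.
\end{example}

\end{document}
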